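\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zg}{\mathcal{Z}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Ga}{\mathrm{Gamma}}
\renewcommand{\Re}{\mathrm{Re}\,}

\begin{document}
\title{A moment proof of the determinantal formula for\\
the O'Connell-Yor directed random polymer model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the formula of Imamura and Sasamoto, which
expresses the Laplace transform of the O'Connell-Yor partition function through
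a determinantal deformation of the GUE eigenvalue density. No earlier exact
formula is assumed. We compute the moments of a discrete polymer with gamma
weights from a symmetry in its parameters, show that they identify its law, and
pass to the Brownian limit.
\end{abstract}

\section{Introduction}
This paper concerns the semi-discrete directed random polymer of O'Connell and
Yor~\cite{OY}. Its environment consists of $N$ independent standard Brownian
motions $B_1,\dots,B_N$, and its partition function at inverse temperature
$\beta>0$ is
\begin{equation}
Z_N(t)=\int_{0<s_1<\cdots<s_{N-1}<t}
\exp\Big(\beta\sum_{k=1}^N\big(B_k(s_k)-B_k(s_{k-1})\big)\Big)\,ds_1\cdots ds_{N-1},
\label{ppf}
\end{equation}
with $s_0=0$ and $s_N=t$. At zero temperature the model is tied to random
matrices: the limit of $\beta^{-1}\log Z_N(t)$ is distributed as the largest
eigenvalue in the Gaussian Unitary Ensemble (GUE)~\cite{Ba,GTW}. Imamura and
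Sasamoto~\cite{IS} showed that a form of this relation survives for every
$\beta$:
\begin{equation}
\E\exp\big(-\beta^{2(N-1)}e^{-\beta u}Z_N(t)\big)
=\int_{\R^N}\prod_{j=1}^Ndx_j\,f_F(x_j-u)\cdot W(x_1,\dots,x_N;t).
\label{result}
\end{equation}
Here $f_F$ is the Fermi function and $W$ is a product of two determinants which
deforms the GUE density. See Definition~\ref{defW}, Theorem~\ref{thmmain} and
the remark there on the normalization.

The proofs of~\eqref{result} that we know all start from an earlier exact
formula for the left hand side, and most of the difficulty lies in that formula.
O'Connell~\cite{O} obtained an $N$-fold contour integral using the geometric RSK
correspondence, the Plancherel theory of Whittaker functions and the Bump-Stade
identity. Borodin and Corwin~\cite{BC} obtained a Fredholm determinant from
Macdonald processes, and duality for the $q$-TASEP gives another route to
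it~\cite{BCS}. The two types of formula are equivalent~\cite{BCR13}.
In~\cite{IS}, O'Connell's integral is converted into~\eqref{result} by means of
a signed measure on $\R^{N(N+1)/2}$ and principal value convolutions of the Bose
and Fermi functions. Cafasso and Claeys~\cite{CC} later gave a general passage
between such Fredholm determinants and biorthogonal measures, again taking the
polymer formula as input.

Our aim is to prove~\eqref{result} directly from~\eqref{ppf}. The moments of
$Z_N(t)$ grow like $e^{cn^2}$, too fast for a direct replica argument. We
therefore work with the gamma (or strict-weak) polymer~\cite{CSS,OO}, whose
Brownian limit is~\eqref{ppf}, and make two observations. First, its law is
symmetric in the parameters of the $N$ levels, and this symmetry together with
Lagrange interpolation determines all its moments. Second, although the moment
series still diverges, the partition function is a product of independent gamma
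variables and a \emph{bounded} variable. Measures of this kind are closed under
convolution and are distinguished from each other by their moments. This turns
the moment formula into an $N\times N$ determinant for the Laplace transform,
whose limit is~\eqref{result}. The only tools are the beta-gamma algebra,
one-variable complex analysis and the invariance principle.

Several ingredients are known. The determinant for the gamma polymer
(Proposition~\ref{propgamma}) is equivalent to a formula of O'Connell and
Ortmann~\cite{OO}, who derived it from Whittaker functions. Corwin,
Sepp\"al\"ainen and Shen~\cite{CSS} obtained the moments by the Bethe ansatz,
and the Laplace transform from a $q$-TASEP. The symmetry is a form of the Burke
property~\cite{OY}; see~\cite{NY} for matrix identities of the type we use
and~\cite{Pe} for parameter swaps in the beta polymer. The operator
in~\eqref{rec} is a degenerate Macdonald operator, and the coefficients
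in~\eqref{power} are those of the classical limit of Noumi's
operator~\cite{BCR15}. Boundedness was used to justify the replica method for the
beta polymer in~\cite{BaC}, and the Brownian limit of the gamma polymer appears
in~\cite{BGW}. We have not found elsewhere the derivation of the moments from
the symmetry, or the use of Lemma~\ref{lemclass}, an elementary form of Borel
summation, to recover the law from them. None of these cited results is assumed in
our proof.

In Sec.~\ref{MR} we state the theorem and deduce it from the formula for the
gamma polymer, which is proved in Sec.~\ref{GP}. Sec.~\ref{SM} is not needed for
the proof. It recovers O'Connell's integral, and shows that a reader who accepts
that integral, as in~\cite{IS}, obtains~\eqref{result} in a few lines.
Sec.~\ref{CO} concludes, and the appendix contains the routine estimates for the
Brownian limit.

\section{Main result}\label{MR}
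\subsection{Definition and result}
We write $\Delta(x)=\prod_{j<k}(x_k-x_j)=\det(x_j^{k-1})$. All determinants are
indexed by $1\le j,k\le N$, and vertical contours are oriented upwards.

\begin{definition}[\cite{IS}]\label{defW}
Let $f_F(x)=1/(e^{\beta x}+1)$ and, for $k=0,1,2,\dots$,
\begin{align}
&\psi_k(x;t)=\frac1{2\pi}\int_\R dw\,e^{-\ii wx-w^2t/2}
\frac{(\ii w)^k}{\Gamma(1+\ii w/\beta)^N},\label{psi}\\
&W(x_1,\dots,x_N;t)=\prod_{j=1}^N\frac1{j!}\cdot\Delta(x)\,
\det\big(\psi_{k-1}(x_j;t)\big).\label{W}
\end{align}
\end{definition}

The integrand in~\eqref{psi} is entire and has Gaussian decay in horizontal
strips. The contour can therefore be moved to any horizontal line, and $\psi_k$
decays faster than any exponential as $x\to\pm\infty$.

\begin{theorem}\label{thmmain}
For all $N\ge1$, $\beta>0$, $t>0$ and $u\in\R$,
\begin{equation}
\E\exp\big(-\beta^{2(N-1)}e^{-\beta u}Z_N(t)\big)
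=\int_{\R^N}\prod_{j=1}^Ndx_j\,f_F(x_j-u)\cdot W(x_1,\dots,x_N;t).
\label{main}
\end{equation}
\end{theorem}

\noindent{\bf Remark.}
This is Theorem 2 of~\cite{IS}. In the arXiv version of that paper the factor
$\beta^{2(N-1)}$ is printed in the denominator. This is a misprint, which has no
effect when $\beta=1$ or $N=1$: the scaling relation~\eqref{scale} below forces
the normalization in~\eqref{main}. The expectation printed there equals the right
hand side of~\eqref{main} with $u$ replaced by $u+4(N-1)\beta^{-1}\log\beta$.

\subsection{Proof}\label{Proof}
Let $\Ga(\theta)$ be the law with density $r^{\theta-1}e^{-r}/\Gamma(\theta)$ on
$(0,\infty)$. Given $\alpha\in(0,\infty)^N$, take independent weights
$w_{m,k}\sim\Ga(\alpha_k)$ for $m\ge1$ and $1\le k\le N$. Let
$\ee_1,\dots,\ee_N$ be the standard basis of $\R^N$, and put
\begin{equation}
X(w)=\mathrm{diag}(w)+\sum_{k=1}^{N-1}\ee_k\ee_{k+1}^T,\qquad
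X_m=X(w_{m,1},\dots,w_{m,N}),\qquad
\Zg_M=\ee_1^TX_1\cdots X_M\ee_N.
\end{equation}
Thus $\Zg_M$ is a sum over paths from level $1$ to level $N$ in $M$ steps. At
step $m$ a path on level $k$ either stays there, with weight $w_{m,k}$, or
climbs one level, with weight $1$. This is the gamma polymer. We set
\begin{equation}
h(\lambda)=\frac{\Gamma(\lambda)^M}{\prod_{i=1}^N\Gamma(1+\lambda-\alpha_i)}.
\label{h}
\end{equation}

\begin{proposition}\label{propgamma}
Let $M\ge N$ and $b\ge1$, and let $\alpha_1,\dots,\alpha_N$ be distinct points
of $(b,b+1)$. Then for $s>0$,
\begin{equation}
\E\,e^{-s\Zg_M}=\frac1{\Delta(\alpha)}\det\left(\int_{b+\ii\R}
\frac{d\lambda}{2\pi\ii}\,\frac{\pi s^{\lambda-\alpha_j}}{\sin\pi(\alpha_j-\lambda)}\,
\frac{h(\lambda)}{h(\alpha_j)}\,\lambda^{k-1}\right).
\label{gammadet}
\end{equation}
\end{proposition}

The proof is given in Sec.~\ref{GP}. To reach~\eqref{ppf} we fix $t>0$ and choose
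\begin{equation}
b=\frac Mt,\qquad a_j=\frac jM,\qquad \alpha_j=b+\frac12+a_j,\qquad
g_M(\zeta)=\left(\frac{\Gamma(b+\frac12+\zeta)}{b^{\zeta}\,\Gamma(b+\frac12)}\right)^M.
\label{choice}
\end{equation}
The hypotheses of Proposition~\ref{propgamma} then hold for large $M$. The next
lemma is proved in Appendix~\ref{A}.

\begin{lemma}\label{lemlimit}
Under~\eqref{choice}, as $M\to\infty$:
\begin{enumerate}
\item[(i)] $g_M(\zeta)\to e^{t\zeta^2/2}$ locally uniformly on $\C$;
\item[(ii)] for each $K>0$ there is $C_K$ such that
$|g_M(-\frac12+\ii y)|\le C_Ke^{-K|y|}$ for all $y\in\R$ and all large $M$;
\item[(iii)] $b^{-M}\Zg_M$ converges in law to $Z_N(t)$ with $\beta=1$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof of Theorem~\ref{thmmain}.}
Let a subscript show the value of $\beta$ for a moment. Brownian scaling
in~\eqref{ppf} and the substitution $w\to\beta w$ in~\eqref{psi} give
\begin{equation}
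\beta^{2(N-1)}Z_{N,\beta}(t)\overset{d}{=}Z_{N,1}(\beta^2t),\qquad
W_\beta(x;t)=\beta^NW_1(\beta x;\beta^2t).
\label{scale}
\end{equation}
Both sides of~\eqref{main} thus depend only on $N$, $\beta u$ and $\beta^2t$,
and we may take $\beta=1$.

Apply~\eqref{gammadet} with~\eqref{choice}, $s=e^{-u}b^{-M}$ and
$\lambda=b+\frac12+\zeta$. Column operations replace $\lambda^{k-1}$ by
$\zeta^{k-1}$. With $h_M(\zeta)=g_M(\zeta)/\prod_i\Gamma(1+\zeta-a_i)$, we get
\begin{equation}
\E\exp\big(-e^{-u}b^{-M}\Zg_M\big)
=\frac{\det\big(I_{M,k}(a_j)\big)}{\Delta(a)\prod_jh_M(a_j)},\quad
I_{M,k}(z)=\int_{-\frac12+\ii\R}\frac{d\zeta}{2\pi\ii}\,
\frac{\pi e^{u(z-\zeta)}}{\sin\pi(z-\zeta)}\,h_M(\zeta)\,\zeta^{k-1}.
\label{prelimit}
\end{equation}
On this contour $|\Gamma(1+\zeta-a_i)|^{-1}\le Ce^{2|\zeta|}$ by Stirling's
formula. By Lemma~\ref{lemlimit} (i), (ii) and dominated convergence, the
holomorphic functions $I_{M,k}$ converge uniformly on $|z|\le\frac14$ to
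\begin{equation}
I_k(z)=\int_{-\frac12+\ii\R}\frac{d\zeta}{2\pi\ii}\,
\frac{\pi e^{u(z-\zeta)}}{\sin\pi(z-\zeta)}\,
\frac{e^{t\zeta^2/2}\,\zeta^{k-1}}{\Gamma(1+\zeta)^N}.
\label{Ik}
\end{equation}
Also $h_M(a_j)\to1$. By row operations, $\det(I_{M,k}(a_j))/\Delta(a)$ is the
determinant of the divided differences
\[
\oint_{|z|=1/4}\frac{dz}{2\pi\ii}\,\frac{I_{M,k}(z)}{(z-a_1)\cdots(z-a_j)},
\]
and these tend to $I_k^{(j-1)}(0)/(j-1)!$. Hence Lemma~\ref{lemlimit} (iii) gives
\begin{equation}
\E\exp\big(-e^{-u}Z_N(t)\big)=\det\left(\frac{I_k^{(j-1)}(0)}{(j-1)!}\right).
\label{OYdet}
\end{equation}

It remains to recognize this determinant. Euler's integral reads
$\pi e^{uv}/\sin\pi v=\int_\R dx\,e^{vx}f_F(x-u)$ for $0<\Re v<1$. Insert it
in~\eqref{Ik} with $v=z-\zeta$. By Fubini's theorem and~\eqref{psi},
\begin{equation}
I_k(z)=\int_\R dx\,e^{zx}f_F(x-u)\psi_{k-1}(x;t),\qquad\text{so}\qquad
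I_k^{(j-1)}(0)=\int_\R dx\,x^{j-1}f_F(x-u)\psi_{k-1}(x;t).
\label{euler}
\end{equation}
The Andr\'eief identity
$\det(\int p_jq_k)=\frac1{N!}\int\det(p_k(x_j))\det(q_k(x_j))\,dx$
now turns~\eqref{OYdet} into~\eqref{main}.
\qed

\section{Determinantal formula for the gamma polymer}\label{GP}
We will use the beta-gamma algebra repeatedly: if $R_i\sim\Ga(\theta_i)$ are
independent, then their sum $S$ has law $\Ga(\sum_i\theta_i)$ and is independent
of the vector $(R_i/S)_i$.

\subsection{Symmetry and the moments}
\begin{lemma}\label{lemsym}
The law of the sequence $(\Zg_M)_{M\ge1}$ does not change when
$\alpha_1,\dots,\alpha_N$ are permuted.
\end{lemma}

\noindent{\bf Proof.}
It suffices to exchange $\alpha_k$ and $\alpha_{k+1}$, and we may assume
$\alpha_k>\alpha_{k+1}$. Let $L(\gamma)=I+\gamma\,\ee_{k+1}\ee_k^T$. Comparing
entries shows that $L(\gamma)X(w)=X(w')L(\gamma')$, where
\[
w'_{k+1}=\gamma+w_{k+1},\qquad \gamma'=Uw_k,\qquad w'_k=(1-U)w_k,\qquad
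U=\frac{\gamma}{\gamma+w_{k+1}},
\]
and $w'_i=w_i$ for the other $i$. Suppose that
$\gamma\sim\Ga(\alpha_k-\alpha_{k+1})$ and $w_i\sim\Ga(\alpha_i)$ are
independent. Then $w'_{k+1}\sim\Ga(\alpha_k)$ is independent of $U$, and
$(\gamma',w'_k)$ has the same law as $(\gamma,w_{k+1})$. So
$\gamma',w'_1,\dots,w'_N$ are independent, $\gamma'$ has the law of $\gamma$,
and $w'$ has the two parameters exchanged.

Start from such a $\gamma_0$, independent of all the weights, and iterate. We
obtain $L(\gamma_0)X_1\cdots X_M=X'_1\cdots X'_ML(\gamma_M)$ for all $M$, where
the $X'_m$ are independent and have the exchanged parameters. Since
$\ee_1^TL(\gamma)=\ee_1^T$ and $L(\gamma)\ee_N=\ee_N$, the two products have the
same $(1,N)$ entry.
\qed

\begin{lemma}\label{lemmom}
Let $M\ge N$, and suppose that $\alpha_i-\alpha_j\notin\Z$ for $i\ne j$. Then for
$n\ge0$,
\begin{equation}
\frac{\E\,\Zg_M^n}{n!}=\sum_{|\nu|=n}\frac{\Delta(\alpha+\nu)}{\Delta(\alpha)}
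\prod_{j=1}^N\frac{h(\alpha_j+\nu_j)}{h(\alpha_j)},
\label{moments}
\end{equation}
where $\nu\in\Z_{\ge0}^N$ and $|\nu|=\nu_1+\cdots+\nu_N$.
\end{lemma}

\noindent{\bf Proof.}
Put $G(\alpha)=\prod_k\Gamma(\alpha_k)^M$ and
$m_n(\alpha)=G(\alpha)\,\E\,\Zg_M^n$. We first show that
\begin{equation}
m_{n+1}=Dm_n,\qquad
(Df)(\alpha):=\sum_{j=1}^N\frac{f(\alpha+\ee_j)}{\prod_{i\ne j}(\alpha_j-\alpha_i)}.
\label{rec}
\end{equation}
Let $A=\E X_m=X(\alpha)$, and define a linear functional on polynomials by
\[
\ell(P)=G(\alpha)\,\E\big[\Zg_M^n\;\ee_1^TX_1\cdots X_M\,P(A)\,\ee_N\big].
\]
By independence, $\ell(x^r)=G(\alpha)\,\E[\Zg_M^n\Zg_{M+r}]$ for $r\ge0$. So
$\ell(1)=m_{n+1}(\alpha)$, and by Lemma~\ref{lemsym} the functional $\ell$ does
not change when $\alpha$ is permuted.

Let $P_j(x)=\prod_{i\ne j}(x-\alpha_i)$. Since $(A-\alpha_k)\ee_k=\ee_{k-1}$ for
$k\ge2$, we have $P_1(A)\ee_N=\ee_1$. Moreover
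$\ee_1^TX_1\cdots X_M\ee_1=\prod_{m=1}^Mw_{m,1}$, and multiplying the density of
the weights by this product raises $\alpha_1$ by one. Therefore
$\ell(P_1)=m_n(\alpha+\ee_1)$. By the symmetry of $\ell$ and of $m_n$, it follows
that $\ell(P_j)=m_n(\alpha+\ee_j)$ for every $j$. Applying $\ell$ to Lagrange's
identity $1=\sum_jP_j(x)/P_j(\alpha_j)$ proves~\eqref{rec}.

Next, with $(x)_n=x(x+1)\cdots(x+n-1)$, we claim that
\begin{equation}
(D^nf)(\alpha)=n!\sum_{|\nu|=n}c_\nu\,f(\alpha+\nu),\qquad
c_\nu=\frac{\Delta(\alpha+\nu)}{\Delta(\alpha)}
\prod_{i,j=1}^N\frac1{(1+\alpha_j-\alpha_i)_{\nu_j}}.
\label{power}
\end{equation}
This holds for $n=0$. Assume it for $n$, and let $|\nu|=n+1$ and
$\lambda=\alpha+\nu$. The coefficient of $f(\lambda)$ in $D^n(Df)(\alpha)$ is
\[
n!\sum_{j:\,\nu_j\ge1}\frac{c_{\nu-\ee_j}}{\prod_{i\ne j}(\lambda_j-1-\lambda_i)}
=n!\,c_\nu\sum_{j=1}^N
\frac{\prod_i(\lambda_j-\alpha_i)}{\prod_{i\ne j}(\lambda_j-\lambda_i)},
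\]
where the terms with $\nu_j=0$ vanish on the right. The last sum is the sum of
the residues of $\prod_i(z-\alpha_i)/(z-\lambda_i)$. Expanding at infinity, it
equals $\sum_i(\lambda_i-\alpha_i)=n+1$. This proves~\eqref{power}, and
$m_n=D^nG$ is~\eqref{moments}.
\qed

\subsection{From the moments to the Laplace transform}
Let $d=M-N+1\ge1$. For $\theta>0$ and a finite signed measure $\eta$ with compact
support in $[0,\infty)$, let $T_\theta\eta$ be the image of
$\Ga(\theta)^{\otimes d}\otimes\eta$ under
$(r_1,\dots,r_d,y)\mapsto r_1\cdots r_d\,y$. We denote by $\Cl$ the set of all
the measures $T_\theta\eta$.

\begin{lemma}\label{lemclass}
$\Cl$ is a vector space closed under convolution. Two elements of $\Cl$ with the
same moments of all orders $n\ge0$ are equal.
\end{lemma}

\noindent{\bf Proof.}
Take $R_i\sim\Ga(\theta)$, $R'_i\sim\Ga(\theta')$ for $1\le i\le d$, and bounded
$Y,Y'\ge0$, all independent. With $S_i=R_i+R'_i$ and $U_i=R_i/S_i$,
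\[
Y\prod_iR_i+Y'\prod_iR'_i=\prod_iS_i\cdot\Big(Y\prod_iU_i+Y'\prod_i(1-U_i)\Big).
\]
The bracket is bounded and independent of the $S_i$. By bilinearity, every
convolution $T_\theta\eta*T_{\theta'}\eta'$ is therefore of the form
$T_{\theta+\theta'}\eta''$. The case $\eta'=\delta_0$ shows that the parameter
$\theta$ of an element of $\Cl$ can be increased at will. So any two elements can
be written with the same $\theta$, and $\Cl$ is a vector space.

The $n$th moment of $T_\theta\eta$ is $((\theta)_n)^d$ times that of $\eta$. If
all of them vanish, then $\eta=0$ by the Weierstrass approximation theorem.
\qed

\medskip
\noindent{\bf Proof of Proposition~\ref{propgamma}.}
First we check that the law of $\Zg_M$ lies in $\Cl$. A path stays on its level
at exactly $d$ steps. If the $i$th of these is on level $k$, it is step $i+k-1$.
Hence
\[
\Zg_M=\sum_{1\le k_1\le\cdots\le k_d\le N}\ \prod_{i=1}^dw_{i+k_i-1,\,k_i}.
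\]
The sums $R_i=\sum_{k=1}^Nw_{i+k-1,k}$, $1\le i\le d$, involve disjoint sets of
weights and have law $\Ga(\sum_k\alpha_k)$. The quotient $\Zg_M/(R_1\cdots R_d)$
lies in $[0,1]$. It is a function of the ratios $w_{i+k-1,k}/R_i$, so it is
independent of $(R_1,\dots,R_d)$, as required.

Next we construct measures $\mu_{jk}\in\Cl$ such that, with absolute convergence
for $\Re p>-1$,
\begin{equation}
\int\xi^p\,\mu_{jk}(d\xi)=\rho_{jk}(p):=
\Gamma(1+p)\,\frac{h(\alpha_j+p)}{h(\alpha_j)}\,(\alpha_j+p)^{k-1}.
\label{mellin}
\end{equation}
The factor $\Gamma(1+p)$ cancels the factor $i=j$ in~\eqref{h}. As $\alpha_j>1$,
the function $r(p)=\rho_{jk}(p)\,\Gamma(\theta)^d/\Gamma(\theta+p)^d$ is thus
holomorphic for $\Re p\ge-1$. It has $M$ gamma functions of $p$ in the numerator
and $(N-1)+d=M$ in the denominator. Since
$\Gamma(p+x)/\Gamma(p+x')\sim p^{x-x'}$ as $p\to\infty$ in this half-plane, we
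can fix $\theta>1$ so large that $r(p)=O(|p|^{-2})$ there. Then
\[
y(\xi)=\int_{-1+\ii\R}\frac{dq}{2\pi\ii}\,\xi^{-1-q}\,r(q),\qquad 0<\xi\le1,
\]
is real and bounded. By Fubini's theorem, and by closing the contour to the right,
\[
\int_0^1d\xi\,\xi^p\,y(\xi)=\int_{-1+\ii\R}\frac{dq}{2\pi\ii}\,\frac{r(q)}{p-q}=r(p),
\qquad\Re p>-1.
\]
So $\mu_{jk}=T_\theta\big(y(\xi)1_{(0,1]}(\xi)\,d\xi\big)$
satisfies~\eqref{mellin}.

Now form the determinant of these measures with respect to convolution,
\[
\mu=\frac1{\Delta(\alpha)}\sum_{\sigma\in S_N}\mathrm{sgn}\,\sigma\;
\mu_{1\sigma(1)}*\cdots*\mu_{N\sigma(N)},
\]
which lies in $\Cl$ by Lemma~\ref{lemclass}. By the multinomial theorem
and~\eqref{mellin},
\[
\frac1{n!}\int\xi^n\,\mu(d\xi)=\frac1{\Delta(\alpha)}\sum_{|\nu|=n}
\det\left(\frac{\rho_{jk}(\nu_j)}{\nu_j!}\right)
=\sum_{|\nu|=n}\frac{\Delta(\alpha+\nu)}{\Delta(\alpha)}
\prod_{j=1}^N\frac{h(\alpha_j+\nu_j)}{h(\alpha_j)}.
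\]
By Lemmas~\ref{lemmom} and~\ref{lemclass}, $\mu$ is the law of $\Zg_M$. Therefore
\[
\E\,e^{-s\Zg_M}=\frac1{\Delta(\alpha)}\det\left(\int e^{-s\xi}\,\mu_{jk}(d\xi)\right).
\]
Finally, insert
$e^{-s\xi}=\int_{c+\ii\R}\frac{dp}{2\pi\ii}\,\Gamma(-p)(s\xi)^p$ with
$c=b-\alpha_j\in(-1,0)$, and use Fubini's theorem and~\eqref{mellin}. With
$\Gamma(-p)\Gamma(1+p)=\pi/\sin(-\pi p)$ and $\lambda=\alpha_j+p$, the entries
become those of~\eqref{gammadet}.
\qed

\section{Relation to the Sklyanin measure}\label{SM}
For $\beta=1$, the formula of O'Connell~\cite{O} which is the starting point
of~\cite{IS} reads
\begin{equation}
\E\exp\big(-e^{-u}Z_N(t)\big)=\frac1{N!}\int_{(-\frac12+\ii\R)^N}
\prod_{k=1}^N\frac{d\zeta_k}{2\pi\ii}\,e^{-u\zeta_k+t\zeta_k^2/2}\,\Gamma(-\zeta_k)^N
\cdot\Delta(\zeta)\prod_{i<j}\frac{\sin\pi(\zeta_i-\zeta_j)}{\pi}.
\label{oc}
\end{equation}
Its right hand side equals that of~\eqref{OYdet}, by the use of Cauchy's
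determinant made in~\cite{BCR13,OO}. Indeed, apply the Andr\'eief identity to
$\det(I_k(z_j))$, with $I_k$ as in~\eqref{Ik}, and substitute
\[
\det\left(\frac{\pi}{\sin\pi(z_j-\zeta_k)}\right)
=\prod_{i<j}\frac{\sin\pi(z_j-z_i)\,\sin\pi(\zeta_i-\zeta_j)}{\pi^2}
\prod_{j,k}\frac{\pi}{\sin\pi(z_j-\zeta_k)}.
\]
Divide by $\Delta(z)$ and let $z\to0$, which the Gaussian factor permits. The
quotient $\det(I_k(z_j))/\Delta(z)$ tends to the determinant in~\eqref{OYdet}.
The integral tends to that in~\eqref{oc}, because
$\pi/\sin(-\pi\zeta)=\Gamma(-\zeta)\Gamma(1+\zeta)$.

Thus our argument also proves~\eqref{oc}. Conversely, if~\eqref{oc} is taken as
known, this paragraph together with~\eqref{scale} and~\eqref{euler} is already a
complete proof of Theorem~\ref{thmmain}.

\section{Conclusion}\label{CO}
We have derived the determinantal formula for the O'Connell-Yor polymer from the
definition of the model. Its integrability enters at a single place, the
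symmetry of Lemma~\ref{lemsym}. In this approach the Vandermonde factor
$\Delta(\alpha+\nu)$ in the moments produces the determinant, and the Fermi
function is the Fourier transform of the kernel $\pi/\sin\pi v$ which takes the
moments to the Laplace transform. We do not know how to avoid the discrete
model, since Lemma~\ref{lemclass} uses the finiteness of $d$.

\appendix
\section{Proof of Lemma~\ref{lemlimit}}\label{A}
(i) Uniformly for bounded $\zeta$, Stirling's series gives
\[
\log\Gamma(b+\tfrac12+\zeta)=(b+\zeta)\log b-b+\tfrac12\log2\pi
+\frac{\zeta^2-\frac1{12}}{2b}+O(b^{-2}).
\]
Since $M=bt$, we get $\log g_M(\zeta)=t\zeta^2/2+O(1/M)$.

\medskip\noindent
(ii) For $0<\varphi<\pi/2$, rotate the ray in the integral defining
$\Gamma(b+\ii y)$ by the angle $\varphi\,\mathrm{sgn}\,y$. This gives
$|\Gamma(b+\ii y)|\le e^{-\varphi|y|}(\cos\varphi)^{-b}\,\Gamma(b)$. With
$\varphi=K/M$,
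\[
|g_M(-\tfrac12+\ii y)|=g_M(-\tfrac12)\left|\frac{\Gamma(b+\ii y)}{\Gamma(b)}\right|^M
\le g_M(-\tfrac12)\Big(\cos\frac KM\Big)^{-M^2/t}e^{-K|y|},
\]
and the prefactor has a finite limit.

\medskip\noindent
(iii) We use the invariance principle for triangular arrays~\cite{Pr} in the
following form. Suppose that for each $M$ the variables $\xi_1,\dots,\xi_M$ are
i.i.d., with $M\,\E\xi_1\to0$, $M\,\mathrm{Var}\,\xi_1\to t$ and
$M\,\E(\xi_1-\E\xi_1)^4\to0$. Then the polygonal path through the points
$(mt/M,\ \xi_1+\cdots+\xi_m)$, $0\le m\le M$, converges in law in $C[0,t]$ to a
standard Brownian motion.

Let $S_k$ be this path for $\xi_m=\log(w_{m,k}/b)$. By (i),
\[
\big(\E\,e^{\zeta\xi_1}\big)^M=\frac{g_M(a_k+\zeta)}{g_M(a_k)}\to e^{t\zeta^2/2}
\]
uniformly in a complex neighbourhood of $0$. So $M$ times the $n$th cumulant of
$\xi_1$ tends to $t$ for $n=2$ and to $0$ for all other $n$, which gives the three
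conditions. The paths $S_k$ are independent, and by Skorokhod's representation we
may assume that $S_k\to B_k$ uniformly on $[0,t]$, almost surely. Label a polymer
path by the steps $m_1<\cdots<m_{N-1}$ at which it climbs, and put $m_0=0$ and
$m_N=M+1$. Then
\[
b^{-M}\Zg_M=\frac1{b^{N-1}}\sum_{0<m_1<\cdots<m_{N-1}\le M}
\exp\sum_{k=1}^N\left(S_k\Big(\frac{m_k-1}b\Big)-S_k\Big(\frac{m_{k-1}}b\Big)\right).
\]
This is a Riemann sum of mesh $1/b$, and it converges to~\eqref{ppf} with
$\beta=1$.
\qed

\begin{thebibliography}{99}
\bibitem{BaC} G.~Barraquand and I.~Corwin, Random-walk in Beta-distributed random
environment, Probab. Theory Relat. Fields {\bf 167} (2017), 1057--1116.
\bibitem{Ba} Yu.~Baryshnikov, GUEs and queues, Probab. Theory Relat. Fields
{\bf 119} (2001), 256--274.
\bibitem{BC} A.~Borodin and I.~Corwin, Macdonald processes, Probab. Theory Relat.
Fields {\bf 158} (2014), 225--400.
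\bibitem{BCR13} A.~Borodin, I.~Corwin and D.~Remenik, Log-gamma polymer free energy
fluctuations via a Fredholm determinant identity, Commun. Math. Phys. {\bf 324}
(2013), 215--232.
\bibitem{BCR15} A.~Borodin, I.~Corwin and D.~Remenik, A classical limit of Noumi's
$q$-integral operator, SIGMA {\bf 11} (2015), 098.
\bibitem{BCS} A.~Borodin, I.~Corwin and T.~Sasamoto, From duality to determinants
for $q$-TASEP and ASEP, Ann. Probab. {\bf 42} (2014), 2314--2382.
\bibitem{BGW} A.~Borodin, V.~Gorin and M.~Wheeler, Shift-invariance for vertex
models and polymers, arXiv:1912.02957.
\bibitem{CC} M.~Cafasso and T.~Claeys, Biorthogonal measures, polymer partition
functions, and random matrices, arXiv:2401.10130.
\bibitem{CSS} I.~Corwin, T.~Sepp\"al\"ainen and H.~Shen, The strict-weak lattice
polymer, J. Stat. Phys. {\bf 160} (2015), 1027--1053.
\bibitem{GTW} J.~Gravner, C.~A.~Tracy and H.~Widom, Limit theorems for height
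fluctuations in a class of discrete space and time growth models, J. Stat. Phys.
{\bf 102} (2001), 1085--1132.
\bibitem{IS} T.~Imamura and T.~Sasamoto, Determinantal structures in the
O'Connell-Yor directed random polymer model, arXiv:1506.05548.
\bibitem{NY} M.~Noumi and Y.~Yamada, Tropical Robinson-Schensted-Knuth
correspondence and birational Weyl group actions, Adv. Stud. Pure Math. {\bf 40}
(2004), 371--442.
\bibitem{O} N.~O'Connell, Directed polymers and the quantum Toda lattice, Ann.
Probab. {\bf 40} (2012), 437--458.
\bibitem{OO} N.~O'Connell and J.~Ortmann, Tracy-Widom asymptotics for a random
polymer model with gamma-distributed weights, arXiv:1408.5326.
\bibitem{OY} N.~O'Connell and M.~Yor, Brownian analogues of Burke's theorem,
Stochastic Process. Appl. {\bf 96} (2001), 285--304.
\bibitem{Pe} L.~Petrov, Parameter permutation symmetry in particle systems and
random polymers, arXiv:1912.06067.
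\bibitem{Pr} Yu.~V.~Prokhorov, Convergence of random processes and limit theorems
in probability theory, Theory Probab. Appl. {\bf 1} (1956), 157--214.
\end{thebibliography}
\end{document}
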